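\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Real}{Re}

\begin{document}

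\title{On the $\Aff^1$-homotopy nilpotence of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simple simply connected groups over an algebraically closed field of characteristic $0$ for which some iterated commutator map is null in the motivic homotopy category. They are $SL_2$ and $Sp_4$. Thus Hopkins's homotopy nilpotence theorem has no algebraic analogue for $SL_n$ and $Sp_{2n}$ with $n\geq 3$. We deduce that $Sp_4(R)/ESp_4(R)$ is nilpotent of bounded class for all commutative $\CC$-algebras $R$. For every other type of rank at least $2$, the largest nilpotency class of the nonstable $K_1$ of a smooth $\CC$-algebra grows linearly with the dimension.
\end{abstract}

\maketitle

\section{Introduction}

In 1989 Hopkins \cite{Hop} proved that a compact connected Lie group with torsion-free integral homology is homotopy nilpotent: its sufficiently long commutator maps are null-homotopic. Following work on the simply connected groups \cite{Rao93,Yag}, Rao \cite{Rao97} proved the converse. So among the simple simply connected compact groups the homotopy nilpotent ones are the $SU(n)$ and the $Sp(n)$.

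At about the same time Bak found a nilpotence theorem in algebra. Let $G$ be a simple simply connected Chevalley group of rank at least $2$. For a commutative ring $R$ the elementary subgroup $E(R)\subset G(R)$ is normal, and one writes $K_1^G(R)=G(R)/E(R)$. For $R$ noetherian of dimension $d$ this group is nilpotent of class at most $d+1$ (Bak \cite{Bak} for $SL_n$, Hazrat and Vavilov \cite{HV} in general; see \cite{Vor} for isotropic groups). In the other direction van der Kallen \cite{vdK} gave nonabelian examples, and Bak gave examples of large class using rings of continuous functions. The question of how nonabelian $K_1^G$ can be is discussed in \cite[\S 2.11]{HSVZ}.

It remains to decide whether, for a fixed $G$, the class really grows with $d$. Rao's theorem answers this when the complex or real points of $G$ have torsion in their homology. But topology gives no answer for $SL_n$ over complex algebras, nor for $Sp_{2n}$ over real or complex algebras. Indeed Hopkins's theorem bounds the classes of the groups $[X,SU(n)]$, $[X,U(n)]$ and $[X,Sp(n)]$ independently of $X$.

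In this paper we settle these cases. Define morphisms $c_m\colon G^m\to G$ by $c_1(g)=g$ and
\[
c_m(g_1,\dots,g_m)=[g_1,c_{m-1}(g_2,\dots,g_m)],
\]
where $[g,h]=ghg^{-1}h^{-1}$. We call $G$ \emph{$\Aff^1$-homotopy nilpotent} over a field $k$ if some $c_m$ equals the constant map $1$ in the motivic homotopy category $H(k)$. This is not the nilpotence of spaces studied in \cite{AFH}, which is a condition on homotopy sheaves. Our main result is the following classification.

\begin{thm}\label{T:main}
Let $k$ be an algebraically closed field of characteristic $0$. A simple simply connected group over $k$ is $\Aff^1$-homotopy nilpotent if and only if it is isomorphic to $SL_2$ or to $Sp_4$.
\end{thm}

The part which contrasts with topology holds over more fields.

\begin{thm}\label{T:non.nilp}
Let $k$ be a field of characteristic not $2$, and let $n\geq 3$. Then $SL_n$ and $Sp_{2n}$ are not $\Aff^1$-homotopy nilpotent over $k$.
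\end{thm}

For the groups $K_1^G$ we get a dichotomy.

\begin{thm}\label{T:K1}
Let $G$ be a simple simply connected Chevalley group of rank at least $2$.

\textup{(a)} Suppose that $k$ has characteristic $0$ and $G\neq Sp_4$, or that $k$ and $G$ are as in Theorem \ref{T:non.nilp}. Let $\mathrm{cl}(d)$ be the largest nilpotency class of $K_1^G(R)$ for $R$ a smooth $k$-algebra of dimension $d$. Then
\[
\lfloor d/\dim G\rfloor\leq \mathrm{cl}(d)\leq d+1 .
\]
There are commutative $k$-algebras $R$ for which $K_1^G(R)$ is not nilpotent.

\textup{(b)} There is an $N$ such that $K_1^{Sp_4}(R)$ is nilpotent of class at most $N$ for every commutative $\Qbar$-algebra $R$.
\end{thm}

Rao and Yagita detect commutators in Morava $K$-theory. We detect them in a homology theory $h$ which has no topological counterpart. It is a variant of the exotic motivic $K$-theories of Gheorghe \cite{Ghe} and Krause \cite{Kra}, and on classifying spaces it is computed by a derivation $y\mapsto y^4$. We do not compute any commutator. Instead we observe that $h(G_+)$ is the group algebra of a finite group scheme $\Gamma$, and that the standard representation of $G$ defines a character of $\Gamma$. If $G$ were nilpotent and the character nontrivial, then the universal Thom spectrum of $G$ would be $h$-acyclic. For $n\geq 3$ a calculation with symmetric polynomials shows that the character is nontrivial and that the Thom spectrum is not acyclic (\S\S\ref{S:theories}--\ref{S:non.nilp}).

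For $Sp_4$ the same character is trivial, and the proof of nilpotence is a separate argument (\S\ref{S:Sp4}). It uses facts about the motivic sphere over $\CC$ and gives no value for $N$. We do not treat $Sp_4$ over other base fields. The construction of $h$ needs $2$ to be invertible, so our negative results omit characteristic $2$.

\section{Preliminaries}

We use the pointed motivic homotopy category $H_\bullet(k)$ and the stable category $SH(k)$ \cite{MV,Voe}, together with their underlying $\infty$-categories. We write $\one$ for the sphere spectrum and $T=S^{2,1}$. A spectrum is \emph{finite cellular} (resp.\ \emph{cellular}) if it is in the thick (resp.\ localizing) subcategory generated by the $S^{p,q}$. By Morel's theorems \cite{Mor} we have $\pi_{p,q}\one=0$ for $p<q$, and over $\CC$ the Betti realization $\Real$ identifies $\pi_{0,0}\one$ with $\ZZ$. For $q$ even the switch on $S^{p,q}\wedge S^{p,q}$ is $(-1)^p$.

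From now on $G$ is split, semisimple and simply connected, and is pointed by $1$. The spectrum $\one[G]=\Sigma^\infty G_+$ is a cocommutative Hopf algebra in $SH(k)$. It splits as $\one\vee I$, where $I\simeq\Sigma^\infty G$ is the fiber of the augmentation $\varepsilon$. Multiplication gives maps $\mu_m\colon I^{\wedge m}\to I$. The group $\Hom(\one[G]^{\wedge m},\one[G])$ is a ring under convolution. Morphisms $G^m\to G$ define units of this ring, and for two such we have
\begin{equation}\label{E:commutator}
[g,g']-1=\bigl((g-1)(g'-1)-(g'-1)(g-1)\bigr)g^{-1}g'^{-1}.
\end{equation}

A representation $V$ gives an action of $G$ on the invertible spectrum $S^V=\Sigma^\infty V/(V-0)$. This is a ring map $\chi_V\colon\one[G]\to\one$. We write
\[
J_V\colon I\to\one
\]
for its restriction. It satisfies $J_V\circ\mu_2=J_V\wedge J_V$.

The $c_m$ induce pointed maps $\bar c_m\colon G^{\wedge m}\to G$ with
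\begin{equation}\label{E:compose}
\bar c_{a+b-1}=\bar c_a\circ(1\wedge\bar c_b).
\end{equation}

\begin{defn}
Let $Z$ be a pointed motivic space or a spectrum. We say that $G$ is \emph{nilpotent on $Z$} if $\bar c_m\wedge Z$ is null for some $m$, in $H_\bullet(k)$ or in $SH(k)$ respectively.
\end{defn}

This property passes to retracts of $Z$ and to smash products $Z\wedge Z'$. The next two lemmas are standard devices in nilpotence arguments.

\begin{lem}\label{L:extension}
Let $Z'\to Z\to Z''$ be a cofiber sequence. If $G$ is nilpotent on $Z'$ and on $Z''$, then it is nilpotent on $Z$.
\end{lem}

\begin{proof}
Suppose $\bar c_a\wedge Z'$ and $\bar c_b\wedge Z''$ are null. Then $\bar c_a\wedge Z$ factors through $G^{\wedge a}\wedge Z''$. By \eqref{E:compose} the map $\bar c_{a+b-1}\wedge Z$ factors through $1\wedge\bar c_b\wedge Z''$.
\end{proof}

\begin{lem}\label{L:fracture}
Let $Z$ be a compact object of $SH(k)$ or of $SH(k)[\frac12]$, and let $v\colon\Sigma^{p,q}Z\to Z$ be a map. If $G$ is nilpotent on the cofiber $Z/v$ and on the telescope $v^{-1}Z$, then it is nilpotent on $Z$.
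\end{lem}

\begin{proof}
Suppose $\bar c_b\wedge v^{-1}Z=0$. By compactness $\bar c_b\wedge Z$ is killed by some $v^i$. So it lifts to $I\wedge F$, where $F$ is a shift of $Z/v^i$. By Lemma \ref{L:extension} we have $\bar c_a\wedge F=0$ for some $a$. Then \eqref{E:compose} gives $\bar c_{a+b-1}\wedge Z=0$.
\end{proof}

\section{Stable and unstable commutators}

Hopkins \cite{Hop} reduces homotopy nilpotence to a stable question. The same can be done here, using the Bruhat decomposition.

\begin{thm}\label{T:stable}
The spectrum $\one[G]$ is finite cellular. The group $G$ is $\Aff^1$-homotopy nilpotent if and only if it is nilpotent on $\one$.
\end{thm}

\begin{proof}
Let $\bT$ be a split maximal torus and $\Omega=U^-\bT U$ the big cell. Filter $G$ by open subschemes, starting from $\Omega$ and adding one Bruhat cell at a time. Each cell $C$ is the product of $\bT$ and an affine space, so its normal bundle is trivial. By homotopy purity $G/\Omega$ is an iterated extension of spaces $C_+\wedge T^{\wedge c}$ with $c\geq 1$. This proves the first statement.

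If $c_m$ is constant in $H(k)$, then $\Sigma^\infty\bar c_m=0$, since it is the restriction of $c_m-1$ to $I^{\wedge m}$.

For the converse we note that the inclusion $\Omega\to G$ is null. For $\Omega$ contracts onto $\bT$, and $\bT\to G$ is a product of coroots. Each coroot is a product of root elements over $k[t,t^{-1}]$, which gives an $\Aff^1$-homotopy to $1$. We make it pointed by dividing by the track of the base point. It follows that $G$ is a retract of $G/\Omega$.

Now suppose $\Sigma^\infty\bar c_m=0$. Since $G^{\wedge m}$ is compact, $\bar c_m\wedge T^{\wedge N}$ is null for some $N$ \cite[Theorem 5.2]{Voe}. But $G$ is a retract of an iterated extension of $T$-suspensions. So Lemma \ref{L:extension} shows, by descending induction on $j$, that $G$ is nilpotent on $T^{\wedge j}\wedge G^{\wedge(N-j)}$. Thus $G^{\wedge N}\wedge\bar c_b$ is null for some $b$, and $\bar c_{N+b}$ is null by \eqref{E:compose}.
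\end{proof}

\begin{thm}\label{T:SL2}
The group $SL_2$ is $\Aff^1$-homotopy nilpotent over every field.
\end{thm}

\begin{proof}
The space $SL_2\simeq S^{3,2}$ is a simplicial suspension, so its reduced diagonal is null. Apply \eqref{E:commutator} to the two projections $g,g'$ of $SL_2^2$. A product with two factors taken from $\{g-1,g^{-1}-1\}$ factors through a reduced diagonal and vanishes, and similarly for $g'$. So the factor $g^{-1}g'^{-1}$ may be dropped. The switch on $I\wedge I$ is $-1$, so we get $\Sigma^\infty\bar c_2=2u$, where $u\in\pi_{3,2}\one$ is the class of $\mu_2$. The same sign gives $2u^2=0$. Hence $\Sigma^\infty\bar c_3=\pm4u^2=0$, and Theorem \ref{T:stable} applies.
\end{proof}

\section{The homology theories $\bH$ and $h$}\label{S:theories}

In this section and the next two, $k$ has characteristic not $2$. Fix $r\in\{1,2\}$, and let $\alpha=\Spec\FF_2[t]/(t^{2^r})$ be the $r$th Frobenius kernel of $\mathbb G_a$. Since $t^4=0$, the formula
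\begin{equation}\label{E:action}
x\mapsto x+tx^4
\end{equation}
defines an action of $\alpha$ on the additive formal group over $\FF_2$. Let $D^b(\alpha)$ be the bounded derived category of finite-dimensional $\alpha$-modules.

The following construction is a simple form of the comparison between cellular spectra and comodules made in \cite{GWX,Pst,BKWX}.

\begin{thm}\label{T:Phi}
There is an oriented commutative ring spectrum $\bH$, and a symmetric monoidal exact functor $\Phi$ from finite cellular spectra to $D^b(\alpha)$, with the following properties. Write $H_j(X)=\pi_{j,0}(\bH\wedge X)$ and $H^j(X)=\bH^{j,0}(X)$.

\textup{(a)} We have $\bH_{*,*}=\FF_2[u^{\pm1}]$ with $u$ of bidegree $(2,1)$, and the formal group law is additive. For $X$ cellular, $H^j(X)$ is the dual of $H_j(X)$.

\textup{(b)} The homology groups of $\Phi(X)$ are the $H_j(X)$. So $H_j(X)$ is naturally an $\alpha$-module for every cellular $X$, by passage to filtered colimits.

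\textup{(c)} The dual action on $H^0(\mathbb P^\infty_+)=\FF_2[[x]]$ is \eqref{E:action}.
\end{thm}

\begin{proof}
Let $\bP=\bigvee_{q\in\ZZ}\Sigma^{2q,q}\MGL_{(2)}$ be periodic algebraic cobordism localized at $2$. It is an $E_\infty$-ring \cite[\S16]{BH}. So $\OO^i=\map(\one,\bP^{\wedge(i+1)})$ is a cosimplicial $E_\infty$-ring. For cellular $X$ the $\OO^i$-modules $\map(\one,\bP^{\wedge(i+1)}\wedge X)$ are compatible with base change in $i$ and are symmetric monoidal in $X$. It suffices to check this on the spheres, where it follows from periodicity.

By the Hopkins--Morel--Hoyois theorem \cite[\S8]{Hoy15} we have $\pi_{p,q}\MGL_{(2)}=0$ for $p<2q$, and $\bigoplus_q\pi_{2q,q}\MGL_{(2)}$ is the $2$-local Lazard ring. Moreover $\bP\wedge\bP$ is a sum of copies of $\bP$. So the $\OO^i$ are connective, and $\pi_0\OO^\bullet$ is the nerve of the Hopf algebroid of formal group laws and their isomorphisms \cite[\S6]{NSO}.

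The action \eqref{E:action} is a morphism from this Hopf algebroid to $(\FF_2,\FF_2[\alpha])$, where $\FF_2[\alpha]$ is the coordinate ring. We base change our modules along
\[
\OO^i\to\pi_0\OO^i\to\FF_2[\alpha]^{\otimes i}.
\]
This gives a symmetric monoidal exact functor to quasicoherent complexes on $B\alpha$. It sends finite cellular spectra to perfect complexes, that is, to $D^b(\alpha)$. This is $\Phi$.

Put $\bH=\bP\otimes_{\OO^0}\FF_2$. The functor $\map(\one,-)$ identifies cellular $\bH$-modules with complexes of $\FF_2$-vector spaces. This gives (a) and (b). Statement (c) holds because $\bP^{0,0}(\mathbb P^\infty_+)$, with its coaction, is the ring of functions on the universal formal group.
\end{proof}

We use $u$ to put all characteristic classes and Thom classes in $H^0$. The homology of $S^{p,q}$ is $\FF_2$ in degree $p-2q$.

The group algebra of $\alpha$ is $\FF_2[u_1,\dots,u_r]/(u_1^2,\dots,u_r^2)$, with $u_i$ dual to $t^{2^{i-1}}$. So $H^*(\alpha)=\FF_2[\lambda_1,\dots,\lambda_r]$ with the $\lambda_i$ of degree $1$. Let $K$ be the graded field obtained by inverting the nonzero homogeneous elements, and let $\kappa$ be its degree $0$ part.

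\begin{defn}
For $X$ finite cellular, $h(X)$ is the degree $0$ part of $K\otimes_{H^*(\alpha)}H^*(\alpha,\Phi X)$. We extend $h$ to cellular spectra by filtered colimits. For an $\alpha$-module $N$ we write $h(N)$ for the degree $0$ part of $K\otimes_{H^*(\alpha)}H^*(\alpha,N)$.
\end{defn}

\begin{prop}\label{P:h}
\textup{(a)} The functor $h$ is a homology theory with values in $\kappa$-vector spaces. It is symmetric monoidal, and $h(\Sigma X)\cong h(X)$.

\textup{(b)} Let $X$ be the colimit of a sequence of finite cellular spectra whose homology $H_j$ vanishes for $j>0$. There is a natural map $h(H_0(X))\to h(X)$. It is an isomorphism if $H_j(X)=0$ for all $j\neq0$.

\textup{(c)} Put $\bar t=t^{2^{r-1}}$. If $\alpha$ acts on $N$ by $1+\bar t\partial$, then $h(N)\cong\kappa\otimes(\ker\partial/\operatorname{im}\partial)$, naturally in $N$.
\end{prop}

\begin{proof}
(a) Since $\alpha$ is unipotent, $D^b(\alpha)$ is generated by the trivial module. So derived invariants give a symmetric monoidal functor to modules over the $E_\infty$-ring of cochains on $\alpha$. After localization the homotopy of this ring is the graded field $K$. So all modules are free and the K\"unneth map is an isomorphism. Multiplication by $\lambda_1$ gives the periodicity.

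(b) For a finite stage $X'$ the truncation gives a map $H_0(X')\to\Phi(X')$. The hypercohomology spectral sequences lie in the first quadrant, so we may pass to their colimit.

(c) The Koszul complex computing $H^*(\alpha,N)$ is $N[\lambda_1,\dots,\lambda_r]$ with differential $\sum\lambda_iu_i=\lambda_r\partial$.
\end{proof}

\section{The homology of the universal Thom spectrum}

Let $n\geq3$. Either $G=SL_n$ and $r=1$, or $G=Sp_{2n}$ and $r=2$. Let $\ell$ be the rank of $G$ and $V$ its standard representation.

\begin{lem}\label{L:H(G)}
We have $H_j(I)=0$ for $j\geq0$, and $H_{-1}(I)$ has dimension $\ell$.
\end{lem}

\begin{proof}
Let $F_i$ be the variety of $i$-frames in $V$ (for $SL_n$) or of symplectic frames with $i$ hyperbolic pairs (for $Sp_{2n}$). Then $F_0$ is a point and $G\to F_\ell$ is a motivic equivalence. For $i<\ell$ the variety $F_{i+1}$ is an affine bundle over the complement of the zero section in a stably trivial vector bundle on $F_i$. The bundle is the quotient by the frame or its orthogonal complement. If $d$ is its rank, then its $d$th Chern class vanishes, and the Gysin sequence gives
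\[
\bH\wedge(F_{i+1})_+\simeq\bH\wedge(F_i)_+\wedge(\one\vee S^{2d-1,d}).
\]
So $H_*(G_+)$ is a tensor product of $\ell$ copies of $\FF_2\oplus\FF_2[-1]$.
\end{proof}

Let $BG$ be the bar construction. As $G$ is special, it is equivalent to the geometric classifying space \cite[\S4.2]{MV}. Let
\[
M=(S^V)_{hG}=\bigl|\one[G]^{\wedge\bullet}\wedge S^V\bigr|
\]
be the Thom spectrum of $V$ over $BG$. Its skeleta $M_s$ are finite cellular, with
\begin{equation}\label{E:skeleta}
M_0=S^V,\qquad M_s/M_{s-1}\simeq\Sigma^sI^{\wedge s}\wedge S^V .
\end{equation}
The spectrum $M_1$ is the Thom spectrum of $V$ over $\Sigma G$, and it is the cofiber of $J_V\wedge S^V$.

For $SL_n$ let $y_1,\dots,y_n\in H^0(B\bT_+)$ be the Chern roots of $V$, so that $\sum y_i=0$. For $Sp_{2n}$ the Chern roots are $\pm x_i$, and we put $y_i=x_i^2$. In both cases \eqref{E:action} gives $y_i\mapsto y_i+\bar ty_i^4$. Let $e_i$ be the elementary symmetric polynomials in the $y_i$, and put
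\[
\Lambda=\FF_2[e_2,\dots,e_n]\ \text{ for }SL_n,\qquad\Lambda=\FF_2[e_1,\dots,e_n]\ \text{ for }Sp_{2n}.
\]
We grade $\Lambda$ by the degree in the $y_i$, and write $\mm$ for its augmentation ideal. Let $D$ be the derivation with $Dy_i=y_i^4$, and set
\[
\delta f=Df+p_3f,\qquad p_3=\textstyle\sum y_i^3 .
\]

\begin{prop}\label{P:H(M)}
We have $H_j(M)=0$ for $j\neq0$. The module $H_0(M)$ is the graded dual of $\Lambda$, and $\alpha$ acts on it by $1+\bar t\delta^\vee$.
\end{prop}

\begin{proof}
The cohomology $H^*(BG_+)$ is concentrated in degree $0$, and restriction to $B\bT$ identifies it with the completion $\widehat\Lambda$. For $SL_n$ this follows from the cohomology of $BGL_n$ and the Gysin sequence of the determinant line bundle. For $Sp_{2n}$ it is the computation of Panin and Walter \cite[Theorem 9.1]{PW}, which says that the cohomology is the power series ring on the Borel classes. (The identification of their $BSp_{2n}$ with $BG$ is in \cite[\S8]{PWBO}.)

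The Euler class of $V$ is $e_n$. So the zero section identifies $H^*(M)$ with the ideal $e_n\widehat\Lambda$, as in \cite[Theorem 9.3]{PW}. Dually, $H_0(B\bT_+)\to H_0(M)$ is a surjection of $\alpha$-modules, and it identifies $H_0(M)$ with the graded dual of $e_n\Lambda$. Since $\bar t^2=0$, the group $\alpha$ acts on polynomials in the $y_i$ by $1+\bar tD$. Finally $D(e_nf)=e_n\delta f$.
\end{proof}

By Lemma \ref{L:H(G)} and \eqref{E:skeleta} we have $H_j(M_s/M_{s-1})=0$ for $j>0$. So $H_j(M_s)=0$ for $j>0$, and the maps $H_0(M_{s-1})\to H_0(M_s)$ are injective.

\begin{thm}\label{T:h(M)}
We have $h(M)\neq0$.
\end{thm}

\begin{proof}
By Propositions \ref{P:h} and \ref{P:H(M)} it suffices to find a $\delta$-cycle in $\Lambda$ which is not a boundary. We have
\[
\delta e_n=0,\qquad\delta e_{n-1}=\sum_i\frac{e_n}{y_i}\,y_i^3=e_ne_1^2 .
\]
Let $m=\lfloor n/2\rfloor$. We specialize by $y_{2j-1},y_{2j}\mapsto z_j$ for $1\leq j\leq m$. If $n$ is odd we also send $y_n$ to $0$ for $SL_n$, and to a new variable $z_0$ for $Sp_{2n}$. This commutes with $D$ if we put $Dz_j=z_j^4$.

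Suppose first that $z_0$ does not occur. Then $\Lambda$ maps into $\FF_2[z_1^2,\dots,z_m^2]$, on which $D$ vanishes, and $p_3$ maps to $0$. So all boundaries map to $0$. But $e_{2m}$ is a cycle: either $2m=n$, or $2m=n-1$ and $e_1=0$. Its image $\prod z_j^2$ is nonzero.

In the remaining case $\Lambda$ maps into $\FF_2[z_0,z_1^2,\dots,z_m^2]$, and $p_3$ maps to $z_0^3$. So the image of every boundary is divisible by $z_0^3$. The image $z_0\prod z_j^2$ of the cycle $e_n$ is not.
\end{proof}

\begin{thm}\label{T:h(J)}
The map $h(J_V)$ is nonzero.
\end{thm}

\begin{proof}
The submodule $H_0(M_1)\subset H_0(M)$ has dimension $\ell+1$ by Lemma \ref{L:H(G)}. It annihilates $\mm^2$, because products of reduced classes vanish on the suspension $\Sigma G$. Comparing dimensions gives $H_0(M_1)=(\Lambda/\mm^2)^\vee$.

Since $n\geq3$, the class $e_3$ is one of the polynomial generators of $\Lambda$. Let $\xi\in(\Lambda/\mm^2)^\vee$ take the coefficient of $e_3$. Newton's formula gives
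\[
\delta1=p_3=e_1^3+e_1e_2+e_3 ,
\]
and $\delta$ raises degrees by $3$. So $\xi\circ\delta$ takes the constant term. This is the generator of $H_0(M_0)$, which therefore becomes a boundary in $H_0(M_1)$. By Proposition \ref{P:h} the map $h(M_0)\to h(M_1)$ is zero. Since $h(M_0)\neq0$ and $M_1$ is the cofiber of $J_V\wedge S^V$, we get $h(J_V)\neq0$.
\end{proof}

\section{The non-nilpotence of $SL_n$ and $Sp_{2n}$}\label{S:non.nilp}

We need the version for finite group schemes of Dixmier's vanishing theorem for nilpotent Lie algebras \cite{Dix}.

\begin{lem}\label{L:Dixmier}
Let $\Gamma$ be a finite group scheme over a field $\kappa$ whose commutator morphism $c_m\colon\Gamma^m\to\Gamma$ is trivial for some $m$. Then $H^*(\Gamma,\chi)=0$ for every nontrivial character $\chi$.
\end{lem}

\begin{proof}
We use induction on $m$. For $m=1$ there are no nontrivial characters. Let $Z$ be the center of $\Gamma$.

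If $\chi|_Z$ is nontrivial, there is an element $z$ of the group algebra of $Z$ with $\chi(z)\neq\varepsilon(z)$. It is central in the group algebra of $\Gamma$. So it acts on $\Ext^*_\Gamma(\kappa,\chi)$ both as $\chi(z)$ and as $\varepsilon(z)$, and this group vanishes.

Otherwise $\chi$ is a nontrivial character of $\Gamma/Z$, on which $c_{m-1}$ is trivial. The group $\Gamma/Z$ acts trivially on $H^*(Z,\kappa)$. So the $E_2$-term $H^*(\Gamma/Z,H^*(Z,\kappa)\otimes\chi)$ of the Hochschild--Serre spectral sequence \cite[I.6.6--6.7]{Jan} vanishes by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:non.nilp}]
Since $h$ is symmetric monoidal and $\one[G]$ is finite cellular, $A=h(\one[G])$ is a finite-dimensional cocommutative Hopf algebra over $\kappa$. So it is the group algebra of a finite group scheme $\Gamma$. The one-dimensional $A$-module $h(S^V)$ is a character $\chi$ of $\Gamma$, and $\chi$ is nontrivial by Theorem \ref{T:h(J)}.

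Suppose $c_m$ is constant in $H(k)$. It is a composite of diagonals, permutations, multiplications and inversions, all of which $h$ respects. So the $m$-fold commutator morphism of $\Gamma$ is trivial.

The filtration \eqref{E:skeleta} gives a spectral sequence converging to $h(M)$, whose $E^1$-term is the normalized bar complex of $A$ with coefficients in $\chi$. Its $E^2$-term $\Tor^A_*(\kappa,\chi)$ is dual to $H^*(\Gamma,\chi^{-1})$, which vanishes by Lemma \ref{L:Dixmier}. So $h(M)=0$, contradicting Theorem \ref{T:h(M)}.
\end{proof}

\section{The nilpotence of $Sp_4$}\label{S:Sp4}

In this section $k=\CC$ and $G=Sp_4$. We write $J=J_V$ for the standard representation $V$.

Let $Y$ be the variety of pairs $(v,w)$ in $V$ with $\langle v,w\rangle=1$, and let $W\to Y$ be the bundle with fibers $\{v,w\}^\perp$. The maps $Y\to V-0$ and $G\to W-0$ are equivariant affine bundles, where $G$ acts on itself by left translation. Moreover $W\oplus\OO^2\cong V\times Y$ equivariantly. So we have cofiber sequences of spectra with $G$-action
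\begin{equation}\label{E:spheres}
\Sigma^\infty Y_+\to\one\to S^V,\qquad
\one[G]\to\Sigma^\infty Y_+\to\Sigma^{-4,-2}Y_+\wedge S^V .
\end{equation}

\begin{lem}\label{L:unipotent}
If $J^{\wedge m}\wedge Z=0$ for some $m$, then $G$ is nilpotent on the spectrum $Z$.
\end{lem}

\begin{proof}
Call a spectrum $X$ with $G$-action \emph{unipotent} if the iterated action $I^{\wedge a}\wedge X\to X$ vanishes after smashing with $Z$, for some $a$. Unipotent objects are closed under shifts, and under extensions by the proof of Lemma \ref{L:extension}. The objects $\one$ and $S^V$ are unipotent. So is $S^V\wedge S^V$, because the convolution identity $\chi_V^2-\varepsilon=(\chi_V-\varepsilon)(\chi_V+\varepsilon)$ shows that $J_{V\oplus V}$ factors through $J$. By \eqref{E:spheres} the spectra $\Sigma^\infty Y_+$, $Y_+\wedge S^V$ and $\one[G]$ are unipotent. Hence $\mu_a\wedge Z=0$ for some $a$.

In the ring $\Hom(\one[G]^{\wedge a},\one[G])$ the maps which factor through $\mu_j$ form a two-sided ideal $\mathfrak a_j$, and $\mathfrak a_i\mathfrak a_j\subset\mathfrak a_{i+j}$. We have $g-1\in\mathfrak a_1$ for every $g\colon G^a\to G$. Induction with \eqref{E:commutator} gives $c_a-1\in\mathfrak a_a$. So $\bar c_a\wedge Z=0$.
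\end{proof}

Now forget the action. We have $Y\simeq S^{7,4}$, so \eqref{E:spheres} exhibits $I$ as the cofiber of a map $S^{6,4}\to S^{3,2}\vee S^{10,6}$. The second component lies in $\pi_{-4,-2}\one=0$. Thus
\begin{equation}\label{E:cells}
I\simeq Q\vee S^{10,6},\qquad S^{3,2}\to Q\to S^{7,4}.
\end{equation}
The Pontryagin ring $H_*(Sp(2);\ZZ)$ is exterior on classes $x_3,x_7$, which are carried by $\Real Q$. We use this to compute the degrees of maps induced by the product
\[
\pi\colon Q\wedge Q\xrightarrow{\mu_2}I\to S^{10,6}.
\]

\begin{prop}\label{P:odd}
The group $G$ is nilpotent on $\one[\frac12]$.
\end{prop}

\begin{proof}
We work with $2$ inverted. Let $\Sym^2Q$ be the summand of $Q\wedge Q$ fixed by the switch. The switch is $-1$ on the squares of $S^{3,2}$ and of $S^{7,4}$. So the filtration induced by \eqref{E:cells} gives $\Sym^2Q\simeq S^{10,6}$. The homology of its realization is generated by $x_3\otimes x_7-x_7\otimes x_3$, whose product is $2x_3x_7$. So $\pi$ restricts to an equivalence on $\Sym^2Q$, and
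\begin{equation}\label{E:basis}
\one\vee Q\vee\Sym^2Q\xrightarrow{\ \simeq\ }\one[G].
\end{equation}

The map $J\wedge J\colon Q\wedge Q\to\one$ is invariant under the switch. It is therefore the projection to $\Sym^2Q$ followed by an element $\beta\in\pi_{10,6}\one[\frac12]$. Since $J$ is multiplicative, its restriction to the last summand of \eqref{E:basis} is also $\beta$. So $J^{\wedge2}\colon I\wedge I\to\one$ factors through $\beta$, and $J^{\wedge4}$ factors through $\beta^2$. But $\beta^2$ acts as zero on $\one[\frac12]/\beta$. By Lemma \ref{L:unipotent}, $G$ is nilpotent on $\one[\frac12]/\beta$.

Next invert $\beta$ as well. Then $J\wedge J\colon Q\wedge Q\to\one$ has a section, and hence so has $J\colon Q\to\one$. Write $Q=\one\vee Q'$ with $J$ the projection. Then
\[
\Sym^2Q=\one\vee Q'\vee\Sym^2Q',
\]
and $\beta$ is the projection onto the first summand. Since $\beta$ is an equivalence, $Q'=0$. The equivalence $\one\simeq Q$ defines an element $\xi\in\pi_{0,0}\one[G]$, and \eqref{E:basis} says that $1,\xi,\xi^2$ form a basis of $\one[G]$. So $\one[G]$ has become commutative, and $\bar c_2$ vanishes by \eqref{E:commutator}.

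Lemma \ref{L:fracture} completes the proof.
\end{proof}

At the prime $2$ we use the element $\tau\in\pi_{0,-1}\one^\wedge_2$ and three known facts.

(i) Inverting $\tau$ is Betti realization. For $X,X'$ finite cellular, $\Hom(X,X'\wedge\tau^{-1}\one/2)$ is the group of stable maps from $\Real X$ to $(\Real X')/2$ \cite[Theorems 1.3 and 1.4]{Pst}.

(ii) The $2$-complete cellular modules over $\one^\wedge_2/\tau$ form a symmetric monoidal category equivalent to the $2$-complete stable category of even $MU_*MU$-comodules \cite{GWX}, \cite[Theorems 1.2 and 1.4]{Pst}. A finite spectrum $X$ with cells of the form $S^{2q,q}$ goes to $MU_*(\Real X)$, and cofiber sequences of such spectra go to short exact sequences. In particular $B=\one/(2,\tau)$ is a commutative ring spectrum, and $\pi_{*,*}B$ is the cohomology of the Hopf algebroid $(MU_*/2,MU_*MU/2)$.

(iii) The group $\pi_{3,2}\one^\wedge_2$ is generated by $\nu$, and $\nu^4=0$ \cite{Isa}.

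\begin{prop}\label{P:two}
The group $G$ is nilpotent on $\one/2$.
\end{prop}

\begin{proof}
By Hopkins's theorem $\Real\bar c_m$ is null for large $m$. So by (i), $G$ is nilpotent on $\tau^{-1}\one/2$. By Lemmas \ref{L:fracture} and \ref{L:unipotent} it remains to show that $J^{\wedge m}\wedge B=0$ for large $m$.

Let $C$ be the cofiber of $J|_Q$. Its cells are $S^{0,0}$, $S^{4,2}$ and $S^{8,4}$. By (ii) the map $J|_Q\wedge B$ is the class of the extension of comodules
\[
0\to MU_*/2\to MU_*(\Real C)/2\to MU_*(\Sigma\Real Q)/2\to0 .
\]
Up to a shift, $\Real C$ maps to the Thom spectrum of $V$ over $\Sigma Sp(2)$ and from there to $MSp(2)$. We have $MU^*(MSp(2))=MU^*[[b_1,b_2]]\,U$, with $U$ the Thom class, $b_1=y_1+y_2$ and $b_2=y_1y_2$. Here $y_1,y_2$ are the generators for the two factors of $HP^\infty\times HP^\infty$. Products of the $b_i$ vanish on a suspension, and $U,b_1U,b_2U$ restrict to a basis of $MU^*(\Real C)$.

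Write the coaction on the generator of $MU^*(HP^\infty)$ as
\[
y\mapsto y(1+a_1y+a_2y^2+\cdots),\qquad a_i\in MU_{4i}MU .
\]
The zero section sends $U$ to $y_1y_2$. So modulo products of the $b_i$ we find
\[
U\mapsto\bigl(1+a_1b_1+(a_1^2-2a_2)b_2\bigr)U,\qquad
b_1\mapsto b_1-2a_1b_2,\qquad b_2\mapsto b_2 .
\]
Reduce modulo $2$. We see that $B\wedge Q$ is free over $B$, on the bottom cell $z_1\in\pi_{3,2}$ and a class $z_2\in\pi_{7,4}$. We also see that $J(z_1)$ and $J(z_2)$ are the classes of the $1$-cocycles $a_1$ and $a_1^2$.

The class $J(z_1)$ comes from $\pi_{3,2}\one$, so $J(z_1)^4=0$ by (iii). The Frobenius of $(MU_*/2,MU_*MU/2)$ induces a ring endomorphism of $\pi_{*,*}B$ which sends $J(z_1)$ to $J(z_2)$. So $J(z_2)^4=0$ as well.

The restriction of $\pi$ to $S^{3,2}\wedge Q$ is null on the bottom cell $S^{6,4}$. It has degree $\pm1$ on the top cell, since $x_3x_7$ generates $H_{10}(Sp(2);\ZZ)$. Hence $z_1,z_2,z_1z_2$ form a basis of $B\wedge I$. The map $J\wedge B$ sends them into the nilpotent ideal of $\pi_{*,*}B$ generated by $J(z_1)$ and $J(z_2)$. Therefore $J^{\wedge m}\wedge B=0$ for large $m$.
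\end{proof}

\begin{thm}\label{T:Sp4}
The group $Sp_4$ is $\Aff^1$-homotopy nilpotent over $\CC$.
\end{thm}

\begin{proof}
By Propositions \ref{P:odd} and \ref{P:two} and Lemma \ref{L:fracture} with $v=2$, the group is nilpotent on $\one$. Apply Theorem \ref{T:stable}.
\end{proof}

\section{The classification and the groups $K_1^G$}

\begin{proof}[Proof of Theorem \ref{T:main}]
The group is split and is defined over $\Qbar$. Nilpotence over $\Qbar$ implies nilpotence over $k$ by base change. Conversely $k$ is a filtered colimit of smooth $\Qbar$-algebras. By continuity \cite[Appendix C]{Hoy14} a null-homotopy of $c_m$ over $k$ is defined over one of them, and we can specialize it at a $\Qbar$-point. So the property does not depend on $k$, and we may take $k=\CC$.

The groups $SL_2$ and $Sp_4$ are nilpotent by Theorems \ref{T:SL2} and \ref{T:Sp4}. The groups $SL_n$ and $Sp_{2n}$ with $n\geq3$ are not, by Theorem \ref{T:non.nilp}. The remaining groups are the $Spin_n$ with $n\geq7$ and the five exceptional groups. Their compact forms have $2$-torsion in their homology and are not homotopy nilpotent \cite{Rao97}. So no $c_m$ has a null Betti realization.
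\end{proof}

\begin{proof}[Proof of Theorem \ref{T:K1}]
Let $R_m=k[G^m]$. The morphism $c_m$ is an element of $G(R_m)$, namely the iterated commutator of the $m$ projections.

(a) The group $G$ is not $\Aff^1$-homotopy nilpotent over $k$, by Theorem \ref{T:non.nilp} or by Theorem \ref{T:main} applied to an algebraic closure. Every element of $E(R_m)$ is $\Aff^1$-homotopic to $1$, so $c_m\notin E(R_m)$. Thus $K_1^G(R_m)$ has class at least $m$, and $R_m$ is smooth of dimension $m\dim G$. The ring $R_m$ is a retract of any polynomial ring over it, so we get the lower bound for every $d$. The upper bound is the theorem of Bak, Hazrat and Vavilov \cite{Bak,HV}. The ring $R=\varinjlim R_m$ retracts onto each $R_m$, so $K_1^G(R)$ is not nilpotent.

(b) Take $k=\Qbar$ and $G=Sp_4$, and choose $m$ with $c_m$ constant in $H(k)$. For a smooth $k$-algebra $R$ the natural map
\[
K_1^G(R)\to\Hom_{H(k)}(\Spec R,G)
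\]
is a bijection. This follows from the affine representability theorem of Asok, Hoyois and Wendt \cite[\S4.3]{AHW} and the homotopy invariance theorem of Stavrova \cite{Sta}. So $c_m\in E(R_m)$. Any $m$ elements of $G(R)$, for $R$ any commutative $k$-algebra, are the images of the projections under a homomorphism $R_m\to R$. Their iterated commutator therefore lies in $E(R)$, and we may take $N=m-1$.
\end{proof}

\end{document}
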